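\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\s}{{\bf s}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dav}[1]{\overline{#1}}
\newcommand{\EA}{{\sf E}_A}
\begin{document}
\title{SPIN GLASS ORDER IN A CHAIN OF VECTOR BONDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the folding model of Rao and Bhattacharjee, a chain of
$d$-component spins with random couplings decaying as $r^{-\sigma}$, has a
spin glass phase for every $d$ and every $1/2<\sigma<1$. Earlier proofs are
for Ising spins. The couplings need not be Gaussian, and the order survives
any additional interaction, such as self avoidance. For $d\ge2$ the threshold
$\sigma=1$ is exact. We also show that the frozen chain violates the Curie law
when it is stretched.
\end{abstract}
\maketitle

A protein selects one shape out of exponentially many \cite{lev}, and then
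holds it against thermal motion. If this is a spin glass phenomenon, the angle
between two bonds should be fixed by the sequence, even when the bonds are far
apart along the backbone. The aim of this paper is to prove that such freezing
takes place at a positive temperature in a model of a random chain, and to
find its signature in a stretching experiment.

Spin glass ideas entered the subject through the random energy model
\cite{bw} and the replica theory of heteropolymers \cite{go}. Rao and
Bhattacharjee \cite{rb} took the bond vectors as the variables. For a class of
correlated sequences they obtained the $d$-component version of the spin glass
of Kotliar, Anderson and Stein \cite{kas}, with couplings that decay as
$r^{-\sigma}$. They introduced a fold parameter $\Phi$, and argued by the
replica method that there is a transition for $\sigma$ between $1/2$ and $1$.
For $N$ bonds they predicted $\Phi\sim N$ at high temperature and, if
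$\sigma>2/3$, $\Phi\sim N^{2\sigma}$ at $T_c$. They did not treat the low
temperature phase.

The early rigorous results concerned the absence of order, at high temperature
\cite{fz} or for $\sigma>1$ \cite{cov}. Order has now been proved for Ising
spins. For Gaussian couplings and $1/2<\sigma<1$, Franz \cite{franz} showed
that $\Phi/N^2\ge1-CT$. Okuyama and Ohzeki \cite{oo} independently obtained an
Ising spin glass phase on lattices of any dimension. Franz, Parisi and
Ricci-Tersenghi \cite{fpr} then proved replica symmetry breaking on the Ising
chain throughout this range of $\sigma$. The proofs in
Refs.~\cite{franz,fpr} use spatial homogeneity and Pei's theorem that the mean
of $\ln Z$ is concave in the variances, which is established there for
Gaussian couplings and Ising spins. They also leave aside a uniform field,
which for a polymer is the stretching force. The bonds of a polymer, however,
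rotate continuously, and spin waves could destroy the order. For this case we
know of no proof. Simulations with $d=3$ find a transition for small enough
$\sigma$ \cite{num}, while for $d=\infty$ they put the threshold at
$\sigma=3/4$ \cite{bwm}.

We take a different route, and estimate the free energy that the chain gains
from a weak random field. We first show that a field spread over a segment can
be moved, at little cost, to a few randomly chosen pieces of that segment.
Repeating this on every scale concentrates the field on so few bonds that its
effect has a trivial bound. We then deduce the order in zero field, show that
the range of $\sigma$ cannot be enlarged for $d\ge2$, and discuss what can be
measured. The ingredients borrowed from elsewhere are Guerra's interpolation
\cite{guerra}, Maurey's random sampling \cite{maurey}, a counterterm for the
self overlap \cite{mourrat}, approximate integration by parts \cite{ch}, and
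Dyson's summation of losses over scales \cite{dyson}.

Consider unit vectors $\s_1,\dots,\s_N$ in $d\ge1$ dimensions, with the
Hamiltonian
\begin{equation}
H=-\sum_{i<j}\frac{J_{ij}}{(j-i)^\sigma}\,\s_i\cdot\s_j+V(\s_1,\dots,\s_N).
\label{ham}
\end{equation}
Brackets denote the thermal average at $T=1/\beta$, and a bar denotes the
disorder average. The $J_{ij}$ are independent, with $\dav{J_{ij}}=0$,
$\dav{J_{ij}^2}=1$ and $\dav{|J_{ij}|^3}\le J_3$, so that $J_3\ge1$. The term
$V$ is independent of the $J_{ij}$ and otherwise arbitrary, provided
$e^{-\beta V}$ can be normalized. It may depend on $N$, and it may contain
hard cores, bending energy or external fields. The model of Ref.~\cite{rb} has
$V=0$ and Gaussian couplings. We write $b_{ij}=\beta|i-j|^{-\sigma}$.

The fold parameter and the thermal variance of the bond angles are
\begin{equation}
\Phi=\sum_{i,j}\dav{\av{\s_i\cdot\s_j}^2},\qquad
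D_{ij}=\dav{\av{(\s_i\cdot\s_j)^2}-\av{\s_i\cdot\s_j}^2},\qquad
\Delta=\frac1{N^2}\sum_{i,j}D_{ij}.
\end{equation}
Note that $0\le D_{ij}\le1$. The matrix $P=N^{-1}\sum_i\s_i\s_i^{\sf T}$ has
unit trace, so $N^{-2}\sum_{i,j}(\s_i\cdot\s_j)^2={\rm Tr}\,P^2\ge1/d$. Hence
$\Phi/N^2\ge1/d-\Delta$.

Our results are the following. For $1/2<\sigma<1$ put
$p=\lceil1/(1-\sigma)\rceil$ and $\kappa=1/(4p+5)$.

(1) {\it There are $T_0(\sigma)>0$ and $C(d,J_3)$ such that, for $0<T<T_0$,
for every $V$, and with $\delta=CT^\kappa$,}
\begin{equation}
\limsup_{N\to\infty}\Delta\le4\delta,\qquad
\liminf_{N\to\infty}\frac{\Phi}{N^2}\ge\frac1d-4\delta. \label{main}
\end{equation}
{\it In an isotropic Gaussian random field of any fixed nonzero strength, the
Edwards--Anderson parameter obeys
$\liminf N^{-1}\sum_i\dav{|\av{\s_i}|^2}\ge1-2\delta$. For $d=1$ and Gaussian
couplings one may take $\delta=C(\sigma)T$, again for every $V$.}

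(2) {\it Let $V=0$ and let the couplings be symmetrically distributed. Let
$m_N(f)$ be the mean extension per bond under a stretching force $f>0$. With
$T$ and $\delta$ as in (1),}
\begin{equation}
m_N'(0)=\frac{\beta}{d}\quad\hbox{\it for every }N,\qquad
\limsup_{N\to\infty}\frac{m_N(f)}{f}\le\pi\delta\beta
\quad\hbox{\it for every }f. \label{force}
\end{equation}

(3) {\it Let $V=0$. For Gaussian couplings, $\sigma>1/2$ and
$T^2>8\zeta(2\sigma)$,}
\begin{equation}
N\le\Phi\le\frac{N}{1-8\zeta(2\sigma)\beta^2}. \label{high}
\end{equation}
{\it For any of our couplings, if $d\ge2$ and $\sigma\ge1$, then at every
$T>0$}
\begin{equation}
\dav{\av{\s_i\cdot\s_j}^2}\le\frac{\pi^4d\,\beta^2}{3\ln(1+|i-j|)}
\qquad(i\ne j). \label{mw}
\end{equation}

Thus, for $d\ge2$ and $\sigma>1/2$, the model of Ref.~\cite{rb} has a phase
with $\Phi\sim N^2$ if and only if $\sigma<1$. The new content is in (1) and
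(2). Statement (3) follows from standard methods, and is included to complete
this dichotomy.

We begin with the probe. Add $\sum_i\sqrt{h_i}\,{\bf z}_i\cdot\s_i$ to
$-\beta H$, where $h_i\ge0$ and the ${\bf z}_i$ are independent, quenched,
standard Gaussian vectors. Let $F(h)=\dav{\ln Z}$. Gaussian integration by
parts gives
\begin{equation}
\frac{\partial F}{\partial h_i}
=\frac12\Big(1-\dav{|\av{\s_i}|^2}\Big)\in[0,\tfrac12]. \label{dh}
\end{equation}
For a set $B$ of sites, let $e_B$ be the vector equal to $1/|B|$ on $B$ and
zero elsewhere. The largest response of a segment of length $\ell$ to a total
variance $t$ is
\begin{equation}
\Gamma(\ell,t)=\sup_{B,\,h}\frac{F(h+te_B)-F(h)}{t},
\end{equation}
where $B$ runs over the intervals of $\ell$ sites and $h$ over all nonnegative
vectors. The extra variance amounts to independent extra fields
$\sqrt{t/\ell}\,{\bf z}_i'$ on $B$. These change $\ln Z$ by at most
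$\sqrt{t/\ell}\sum_{i\in B}|{\bf z}_i'|$, so
\begin{equation}
\Gamma(\ell,t)\le\sqrt{d\ell/t}. \label{base}
\end{equation}

The central step carries a bound on $\Gamma$ to a longer segment. Let
$0<\epsilon\le1$, let $K=\epsilon^{-2}$ and $M\ge K$ be integers, and suppose
that $M\ell\le N$ and
\begin{equation}
\beta\ell^{-\sigma}\le\epsilon^2,\qquad
t\le\epsilon\,\beta^2\ell^{2-2\sigma}M^{-2\sigma}. \label{cond}
\end{equation}
We claim that
\begin{equation}
\Gamma(M\ell,Kt)\le\Gamma(\ell,t)+C_0\epsilon,\qquad C_0=d/8+57J_3.
\label{step}
\end{equation}
The length grows by the factor $M$, while the variance grows only by $K$.

To prove this, cut an interval $B$ of length $M\ell$ into $M$ pieces of length
$\ell$. Choose $K$ distinct pieces uniformly at random and call their union
$A$. We write $\EA$ for the average over this choice, and put
\[
e=e_B,\qquad a=e_A,\qquad w=a-e,\qquad t'=Kt,\qquad \tau=t'/\epsilon.
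\]
Then $\sum_iw_i=0$, $\sum_i|w_i|\le2$ and $|w_i|\le1/(K\ell)$. For two
replicas $\s,\s'$, the difference between their overlap matrices on $A$ and on
$B$ is $W=\sum_iw_i\,\s_i(\s_i')^{\sf T}$. In the Frobenius norm,
\begin{equation}
\av{\|W\|^2}=\sum_{i,j}w_iw_j\av{\s_i\cdot\s_j}^2,\qquad
|{\rm Tr}\,W|\le\sqrt d\,\|W\|. \label{W}
\end{equation}
For fixed $\s,\s'$, the matrix $W$ is the error of a sample mean of $K$
matrices, each of norm at most one, drawn without replacement. Therefore
\begin{equation}
\EA\|W\|^2\le1/K. \label{sample}
\end{equation}

We cannot use Eq.~(\ref{sample}) once the field has been moved to $A$, because
the Gibbs state then depends on $A$. We therefore deform the couplings so that
a large $W$ is paid for in the interpolation. For $0\le x\le\tau$, replace
$b_{ij}$ by
\begin{equation}
b_{ij}(x)=b_{ij}+x\,w_iw_j/b_{ij}\qquad\hbox{for }j-i\ge\ell, \label{deform}
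\end{equation}
and add the counterterm $-\frac x2\sum_{i,j}w_iw_j(\s_i\cdot\s_j)^2$ to
$-\beta H$. Call the resulting $\dav{\ln Z}$ by the name $G(x,h)$. Then
$G(0,h)=F(h)$, and Eq.~(\ref{dh}) holds for $G$. Also $G$ is convex in $x$,
since the exponent is linear in $x$. Only pairs inside $B$ are changed, and by
Eq.~(\ref{cond}) their relative change is at most
\begin{equation}
\frac{\tau(M\ell)^{2\sigma}}{\beta^2(K\ell)^2}
=\frac{\epsilon\,tM^{2\sigma}}{\beta^2\ell^{2-2\sigma}}\le\epsilon^2.
\label{rel}
\end{equation}

To compute $\partial G/\partial x$, regard $\av{\s_i\cdot\s_j}$ as a function
$\phi$ of the single variable $J_{ij}$, whose amplitude is $b=b_{ij}(x)$. Its
first two derivatives are $b$ times the second cumulant and $b^2$ times the
third cumulant of $\s_i\cdot\s_j$. In particular $|\phi''|\le2b^2$. By
Taylor's formula, $\dav{J_{ij}\phi}$ and $\dav{\phi'}$ differ from
$\dav{\phi'(0)}$ by at most $J_3b^2$ and $2b^2$, respectively. Thus
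\begin{equation}
\Big|\,\dav{J_{ij}\av{\s_i\cdot\s_j}}-bD_{ij}\Big|\le3J_3b^2, \label{ibp}
\end{equation}
with all averages taken in the deformed system. Now
\[
\frac{\partial G}{\partial x}
=\sum_{j-i\ge\ell}\frac{w_iw_j}{b_{ij}}\,\dav{J_{ij}\av{\s_i\cdot\s_j}}
-\frac12\sum_{i,j}w_iw_j\,\dav{\av{(\s_i\cdot\s_j)^2}}.
\]
In the first sum $b_{ij}\le\epsilon^2$. By Eqs.~(\ref{rel}) and (\ref{ibp}),
each of its terms equals $w_iw_jD_{ij}$ up to
$(1+12J_3)\epsilon^2|w_iw_j|$. We have $\sum_{i<j}|w_iw_j|\le2$, and the
omitted pairs, with $0<j-i<\ell$, have total weight at most
$2/K=2\epsilon^2$. The counterterm cancels the first part of $D_{ij}$, and
Eq.~(\ref{W}) gives
\begin{equation}
\Big|\frac{\partial G}{\partial x}+\frac12\dav{\av{\|W\|^2}}\Big|
\le\omega,\qquad \omega=28J_3\epsilon^2. \label{dx}
\end{equation}
This holds for every $A$, every $h$ and every $x\in[0,\tau]$.

First switch on the deformation with the field spread over $B$. By convexity,
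$G(\tau,h+t'e)$ lies above the tangent at $x=0$. At that point the Gibbs state
does not depend on $A$, so Eq.~(\ref{sample}) applies, and
\begin{equation}
\EA G(\tau,h+t'e)\ge F(h+t'e)-\frac{\tau}{2K}-\tau\omega. \label{on}
\end{equation}
Next switch off the deformation while moving the field to $A$. For
$0\le y\le1$, Eqs.~(\ref{dh}), (\ref{W}) and (\ref{dx}) give
\begin{equation}
\frac{{\rm d}}{{\rm d}y}G\big((1-y)\tau,\,h+t'e+yt'w\big)
\ge\frac12\dav{\av{\tau\|W\|^2-t'\,{\rm Tr}\,W}}-\tau\omega
\ge-\frac{d\,t'^2}{8\tau}-\tau\omega. \label{off}
\end{equation}
The last inequality comes from completing the square, and needs no information
about the Gibbs state. Integrating over $y$ and using Eq.~(\ref{on}), we get
\[
F(h+t'e)\le\EA F(h+t'a)+\frac{d\,t'^2}{8\tau}+\frac{\tau}{2K}+2\tau\omega
\le\EA F(h+t'a)+C_0\epsilon t'.
\]
The vector $t'a$ puts variance $t$ on each of the $K$ chosen pieces. Adding
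these one at a time gives $F(h+t'a)-F(h)\le t'\,\Gamma(\ell,t)$. This proves
Eq.~(\ref{step}).

We now iterate. Choose
\begin{gather*}
\epsilon_0=1/\lfloor(\beta/4)^\kappa\rfloor,\qquad
\ell_0=\lceil(\beta/\epsilon_0^2)^{1/\sigma}\rceil,\qquad
t_0=\ell_0/\epsilon_0^2,\\
\epsilon_k=2^{-k}\epsilon_0,\quad K_k=\epsilon_k^{-2},\quad M_k=K_k^p,\quad
\ell_{k+1}=M_k\ell_k,\quad t_{k+1}=K_kt_k,
\end{gather*}
and fix $T_0$ so that $K_0\ge2\cdot16^p$ for $T<T_0$. The first condition in
Eq.~(\ref{cond}) holds at $k=0$, and persists because $M_k^{-\sigma}\le1/4$.
The second reads $\rho_k\le1$, where
$\rho_k=t_kM_k^{2\sigma}/(\epsilon_k\beta^2\ell_k^{2-2\sigma})$. We have
$\ell_0^{2\sigma}\le4\beta^2\epsilon_0^{-4}$,
$\ell_0\ge\beta\epsilon_0^{-2}$ and $M_k^{2-2\sigma}\ge K_k^2$. It follows
that
\begin{equation}
\rho_0\le\frac{4}{\beta\epsilon_0^{4p+5}}\le1,\qquad
\frac{\rho_{k+1}}{\rho_k}\le\frac{2\cdot4^{2\sigma p}K_k}{M_k^{2-2\sigma}}
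\le\frac{2\cdot16^p}{K_k}\le1. \label{ratio}
\end{equation}
The condition $\sigma<1$ is essential here. Equations (\ref{base}) and
(\ref{step}) now give, whenever $\ell_k\le N$,
\begin{equation}
\Gamma(\ell_k,t_k)\le(\sqrt d+2C_0)\epsilon_0\le\delta/2,\qquad
\delta=8(\sqrt d+2C_0)\,T^\kappa. \label{allk}
\end{equation}

For the whole chain, take $k$ with $\ell_{k+1}\le N<\ell_{k+2}$. Cut the chain
into at most $M_kM_{k+1}$ intervals of length $\ell_k$, and a remainder of at
most $N/M_k$ sites. Spread a total variance $t$ evenly over all sites. Since
$F$ is nondecreasing, we may round the share of each interval up to a multiple
of $t_k$ and apply Eq.~(\ref{allk}) repeatedly. On the remainder we use
Eq.~(\ref{dh}). The total gain is at most
$\frac12(\delta+1/M_k)t+\frac12\delta M_kM_{k+1}t_k$. At fixed $T$ we have
$k\to\infty$, $\ln M_k=O(k)=O(\sqrt{\ln N})$, and
$t_k/t_0\le(\ell_k/\ell_0)^{1/p}\le N^{1-\sigma}$. Writing $e_*$ for the
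vector with all entries $1/N$, we obtain
\begin{equation}
F(te_*)-F(0)\le\tfrac12[\delta+o(1)]\,t+N^{1-\sigma+o(1)}, \label{gain}
\end{equation}
uniformly in $t\ge0$ and in $V$.

The bound on the Edwards--Anderson parameter follows directly. Put
$h_i=\alpha^2$ at every site. Then $F$ is convex and nondecreasing in
$\alpha>0$, and its derivative is $\alpha\sum_i(1-\dav{|\av{\s_i}|^2})$. This
is at most the slope of the chord from $\alpha$ to $2\alpha$, which
Eq.~(\ref{gain}) bounds by $[2\delta+o(1)]N\alpha$.

To obtain Eq.~(\ref{main}) we must remove the probe. For two replicas,
$|\s_i\cdot\s_j-\s_i'\cdot\s_j'|\le|\s_i-\s_i'|+|\s_j-\s_j'|$. Squaring and
averaging shows that, in any state,
\begin{equation}
\Delta\le\frac4N\sum_i\Big(1-\dav{|\av{\s_i}|^2}\Big). \label{tri}
\end{equation}
Use the deformation (\ref{deform}) again, now with $e_*$ in place of $w$, with
$\ell=\sqrt N$, with $\tau=N^{3(1-\sigma)/2}$, and with no counterterm. Call
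the result $\widetilde G(x,h)$. The relative change of the amplitudes is at
most $\tau N^{2\sigma-2}/\beta^2$, which tends to zero. So do the deformed
amplitudes themselves, and the weight of the omitted pairs. Equation
(\ref{ibp}) therefore gives
$\partial\widetilde G/\partial x=\Delta(x,h)/2+o(1)$, uniformly in $h$ and in
$x\in[0,\tau]$. By Eqs.~(\ref{dh}) and (\ref{tri}), the $y$ derivative of
$\widetilde G((1-y)\tau,4y\tau e_*)$ is at least $-o(\tau)$. Together with
convexity in $x$, this gives
\[
\frac\tau2\,\Delta(0,0)-o(\tau)\le\widetilde G(\tau,0)-F(0)
\le F(4\tau e_*)-F(0)+o(\tau)\le2\delta\tau+o(\tau),
\]
where the last step is Eq.~(\ref{gain}). Since $\Delta(0,0)$ is the $\Delta$
of the original chain, Eq.~(\ref{main}) is proved.

For $d=1$ and Gaussian couplings the loss at each scale can be made
multiplicative, which gives the linear rate. Keep $A,a,e,w$ as before. Take
now $K=8/\epsilon^2$ and $t'=Kt/(1+\epsilon)$, and replace Eq.~(\ref{cond}) by
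the single condition
$64t\le\epsilon\beta^2\ell^{2-2\sigma}M^{-2\sigma}$. Put $q_i=s_is_i'$,
$q_A=\sum_ia_iq_i$ and $q_B=\sum_ie_iq_i$, so that $W=q_A-q_B$. Define
\begin{align*}
u_{ij}&=(1+\epsilon)a_ia_j-e_ie_j+(1+1/\epsilon)w_iw_j,\\
Y&=\sum_{i,j}u_{ij}(1-q_iq_j)
=(1+\epsilon)(1-q_A^2)-(1-q_B^2)-(1+1/\epsilon)W^2.
\end{align*}
The elementary inequality
$(1-q_B)^2\le(1+\epsilon)(1-q_A)^2+(1+1/\epsilon)W^2$ can be rewritten as
\begin{equation}
Y+2(1-q_B)\le2(1+\epsilon)(1-q_A). \label{point}
\end{equation}
Regard $F$ also as a function of the variances $v_{ij}=b_{ij}^2$, so that
$\partial F/\partial v_{ij}=D_{ij}/2$ with $D_{ij}=\dav{\av{1-q_iq_j}}$. We
have $|u_{ij}|\le(4/\epsilon)(a_i+e_i)(a_j+e_j)$, and the condition on $t$
then gives $t'|u_{ij}|\le\epsilon^2v_{ij}/32$. By Eq.~(\ref{point}), $F$ does
not decrease along the straight line from $(v+t'u,\,h+t'e)$ to
$(v,\,h+(1+\epsilon)t'a)$. On the other hand, convexity in the amplitudes and
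the inequality $\sqrt{1+r}\ge1+r/2-r^2/2$, valid for $r\ge-1$, give
\begin{align}
F(v+t'u,h+t'e)-F(v,h+t'e)
&\ge\frac{t'}4\sum_{i\ne j}D_{ij}\Big(u_{ij}-\frac{t'u_{ij}^2}{v_{ij}}\Big)
\nonumber\\
&\ge\frac{t'}4\,\dav{\Big\langle Y-\frac\epsilon8
\big[4-(q_A+q_B)^2\big]\Big\rangle}. \label{lin}
\end{align}
The state on the right does not depend on $A$. The sampling obeys
$\EA q_A=q_B$ and $\EA W^2\le(1-q_B^2)/K$. Hence
\[
\EA Y=\epsilon(1-q_B^2)-\frac{(1+\epsilon)^2}{\epsilon}\EA W^2
\ge\frac\epsilon2(1-q_B^2),\qquad
\EA\big[4-(q_A+q_B)^2\big]\le4(1-q_B^2).
\]
So Eq.~(\ref{lin}) is nonnegative on average, and
$F(v,h+t'e)\le\EA F(v,h+Kta)$. This means that
\[
\Gamma\big(M\ell,\,Kt/(1+\epsilon)\big)\le(1+\epsilon)\,\Gamma(\ell,t).
\]
Iterate with $\epsilon_k=2^{-k}4^{-p}$, $K_k=8/\epsilon_k^2$ and $M_k=K_k^p$,
starting from $\ell_0=1$ and $t_0=\epsilon_0\beta^2M_0^{-2\sigma}/64$. The
second estimate in Eq.~(\ref{ratio}) propagates the condition on $t$. Thus
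$\Gamma(\ell_k,t_k)\le t_0^{-1/2}\exp(2\epsilon_0)$, which is $T$ times a
constant depending only on $\sigma$. Everything after Eq.~(\ref{allk}) applies
with this value of $\delta/2$. This completes the proof of (1).

We turn to (3). The high temperature behavior is known \cite{fz}, and we adapt
a short argument of Ref.~\cite{franz} to vector spins. For $i\ne j$, consider
the observables $|O|\le1$ that are odd in $\s_i$, odd in $\s_j$, and even in
every other spin. Let $c_{ij}$ be the supremum of $\dav{\av O^2}$ over them,
and put $c_{jj}=1$. Reversing all the couplings of site $i$ changes the sign
of $\av O$, so its mean over these couplings vanishes. The Gaussian Poincar\'e
inequality in these couplings gives
\[
\dav{\av O^2}\le\sum_{k\ne i}b_{ik}^2\,
\dav{\big(\av{O\,\s_i\cdot\s_k}-\av O\av{\s_i\cdot\s_k}\big)^2}
\le2\sum_{k\ne i}b_{ik}^2\,(c_{kj}+c_{ij}).
\]
Hence $\chi=\max_i\sum_jc_{ij}$ satisfies
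$\chi\le1+8\zeta(2\sigma)\beta^2\chi$. Since $N\le\Phi\le N\chi$, this proves
Eq.~(\ref{high}).

Equation (\ref{mw}) is a Mermin--Wagner bound, of a kind used before for
vector spin glasses \cite{mwref}. Rotate each $\s_k$ by an angle $\theta_k$ in
a fixed plane, with $\theta_i=\pi$ and $\theta_j=0$. Rotational invariance
gives $\av{\s_k\s_l^{\sf T}}=\av{\s_k\cdot\s_l}\,{\bf 1}/d$. The rotation
therefore multiplies $\av{\s_i\cdot\s_j}$ by $1-4/d$, and the relative entropy
of the Gibbs state with respect to the rotated one is
\[
S=\frac2d\sum_{k<l}b_{kl}J_{kl}\av{\s_k\cdot\s_l}
\,[1-\cos(\theta_k-\theta_l)].
\]
Pinsker's inequality gives $(4/d)^2\av{\s_i\cdot\s_j}^2\le2S$. Also
$\dav{J_{kl}\av{\s_k\cdot\s_l}}\le b_{kl}$, because $J_{kl}$ is centered and
$0\le\phi'\le b_{kl}$. For $\sigma\ge1$ we get
\[
\dav{\av{\s_i\cdot\s_j}^2}\le\frac{d\,\beta^2}{8}
\sum_{k<l}\frac{(\theta_k-\theta_l)^2}{(k-l)^2}.
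\]
Put $r=|i-j|$ and $L=\ln(1+r)$, and choose
$\theta_k=\pi\max\{0,\,1-L^{-1}\ln(1+|k-i|)\}$. Label each site by
$n=1+|k-i|$, so that each label occurs at most twice. The sum is at most
\[
\frac{4\pi^2}{L^2}\sum_{n\le r}\sum_{n'>n}\frac{\ln^2(n'/n)}{(n'-n)^2}
\le\frac{4\pi^2}{L^2}\sum_{n\le r}\frac1n
\int_0^\infty\frac{\ln^2(1+y)}{y^2}\,{\rm d}y\le\frac{8\pi^4}{3L},
\]
since the integral equals $\pi^2/3$ and $\sum_{n\le r}1/n\le2L$. This proves
Eq.~(\ref{mw}).

It remains to connect the order with measurable quantities. Take $V=0$ and
symmetric couplings, and let ${\bf R}=\sum_i\s_i$ be the end-to-end vector.
Reversing one spin together with all its couplings leaves the ensemble
unchanged. Hence the correlations $\av{\s_i\cdot\s_j}$ with $i<j$ have mean
zero, and those of different pairs are uncorrelated. This gives the exact
relations
\begin{equation}
\dav{\av{R^2}}=N,\qquad
\dav{\av{R^2}^2}-\dav{\av{R^2}}^{\,2}=2(\Phi-N). \label{size}
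\end{equation}
The link between $\Phi$ and $\dav{\av{R^2}^2}$ proposed in Ref.~\cite{rb}
therefore holds once the square of the mean is subtracted. In the Gaussian
model the relative variance of $\av{R^2}$ is $O(1/N)$ at high temperature. At
low temperature it is at least $2/d-8\delta$ in the limit of long chains. The
end-to-end size of a frozen chain is thus not self-averaging.

Reference \cite{rb} also suggested stretching the chain. A force $f$ along a
unit vector ${\bf n}$ adds $\beta f\,{\bf n}\cdot{\bf R}$ to $-\beta H$. Let
$\psi(f)$ be the resulting increase of $\dav{\ln Z}$. It is even, convex and
nonnegative, and
$m_N(f)=\dav{\av{{\bf n}\cdot{\bf R}}}/N=\psi'(f)/(\beta N)$. Rotational
invariance and Eq.~(\ref{size}) give the Curie law $m_N'(0)=\beta/d$. By the
reversal symmetry just used, $\psi$ does not change if the force on each bond
is multiplied by an independent random sign $\varsigma_i$. Take $\varsigma_i$
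to be the sign of ${\bf z}_i\cdot{\bf n}$. The conditional mean of ${\bf z}_i$
given this sign is $\sqrt{2/\pi}\,\varsigma_i{\bf n}$. By Jensen's inequality,
$\psi(f)$ is at most the gain from Gaussian fields with
$h_i=\pi\beta^2f^2/2$. Equation (\ref{gain}) then gives
\[
\psi(f)\le[\delta+o(1)]\,N\pi\beta^2f^2/4 .
\]
Since $\psi'(f)\le\psi(2f)/f$, this proves (2). As soon as $\pi\delta<1/d$,
the limits $f\to0$ and $N\to\infty$ do not commute. An infinitely long frozen
chain is stiffer than the Curie law predicts, by a factor that diverges as
$T\to0$.

To summarize, the chain of vector bonds has a spin glass phase, with
$\Phi\sim N^2$, for every $d$ and every $1/2<\sigma<1$. The proof uses only
three moments of the couplings, and it allows self avoidance or any other
additional interaction. For $d\ge2$ and $V=0$ there is no such phase when
$\sigma\ge1$. The order shows up in the sample dependence of the size and in
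the failure of the Curie law under stretching. We have not proved the critical
form $\Phi\sim N^{2\sigma}$, the uniqueness of the transition, or the vector
analogue of the replica symmetry breaking found in Ref.~\cite{fpr}. The
exponent $\kappa$ is not optimized, and the Ising chain at $\sigma=1$ is not
decided here.

\begin{thebibliography}{99}
\bibitem{lev} C. Levinthal, J. Chim. Phys. {\bf 65}, 44 (1968).
\bibitem{bw} J. D. Bryngelson and P. G. Wolynes, Proc. Natl. Acad. Sci. USA
{\bf 84}, 7524 (1987).
\bibitem{go} T. Garel and H. Orland, Europhys. Lett. {\bf 6}, 307 (1988);
E. I. Shakhnovich and A. M. Gutin, Biophys. Chem. {\bf 34}, 187 (1989).
\bibitem{rb} S. Suresh Rao and S. M. Bhattacharjee, {\it Protein folding and
spin glass}, arXiv:cond-mat/9503173.
\bibitem{kas} G. Kotliar, P. W. Anderson and D. L. Stein, Phys. Rev. B
{\bf 27}, 602 (1983).
\bibitem{fz} J. Fr\"ohlich and B. Zegarlinski, Commun. Math. Phys. {\bf 110},
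121 (1987).
\bibitem{cov} M. Campanino, E. Olivieri and A. C. D. van Enter, Commun. Math.
Phys. {\bf 108}, 241 (1987).
\bibitem{franz} S. Franz, {\it Phase transitions in 1D spin glass models with
power law interactions with and without a random field}, arXiv:2612.43423.
\bibitem{oo} M. Okuyama and M. Ohzeki, {\it Existence of a spin-glass phase in
Ising spin glasses with long-range interactions in arbitrary dimensions},
preprint (2026), as described in Refs.~\cite{franz,fpr}.
\bibitem{fpr} S. Franz, G. Parisi and F. Ricci-Tersenghi, {\it Replica
symmetry breaking in long-range spin glasses: the Dyson hierarchical model and
the one-dimensional ring, with and without a random field}, arXiv:2612.47081.
\bibitem{num} D. X. Viet and H. Kawamura, arXiv:1004.3170; A. Sharma and
A. P. Young, arXiv:1103.3297 (diluted model).
\bibitem{bwm} F. Beyer, M. Weigel and M. A. Moore, arXiv:1205.3975.
\bibitem{guerra} F. Guerra, Commun. Math. Phys. {\bf 233}, 1 (2003).
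\bibitem{maurey} G. Pisier, {\it Remarques sur un r\'esultat non publi\'e de
B. Maurey}, S\'eminaire d'Analyse Fonctionnelle 1980--81, expos\'e 5.
\bibitem{mourrat} J.-C. Mourrat, Canad. J. Math. {\bf 74}, 607 (2022).
\bibitem{ch} P. Carmona and Y. Hu, Ann. Inst. H. Poincar\'e Probab. Statist.
{\bf 42}, 215 (2006).
\bibitem{dyson} F. J. Dyson, Commun. Math. Phys. {\bf 12}, 91 (1969).
\bibitem{mwref} N. D. Mermin and H. Wagner, Phys. Rev. Lett. {\bf 17}, 1133
(1966); J. Fr\"ohlich and C. Pfister, Commun. Math. Phys. {\bf 81}, 277
(1981); A. C. D. van Enter and J. Fr\"ohlich, Commun. Math. Phys. {\bf 98},
425 (1985).
\end{thebibliography}
\end{document}
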